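\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[left=1in,top=2.2cm,right=1in,bottom=2.2cm]{geometry}
\usepackage{hyperref}

\newlist{rome}{enumerate}{2}
\setlist[rome]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
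\newcommand{\cI}{\mathcal I}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\un}{{\ast}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Dfib}{\mathrm{DFib}}
\newcommand{\VCat}{\cV\text{-}\Cat}
\newcommand{\el}[1]{{\textstyle\int_{#1}}}
\newcommand{\sqc}{{\textstyle\bigsqcup}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Und}{Und}
\DeclareMathOperator{\cst}{cst}
\DeclareMathOperator{\Ob}{ob}

\title[A short proof of the internal Grothendieck equivalence]{A short proof of the internal Grothendieck equivalence\\ for enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an extensive cartesian closed category $\cV$ with pullbacks, Moser, Sarazola, and Verdugo showed that presheaves on a $\cV$-category $\cC$ and internal discrete fibrations over $\cC$ form equivalent $\cV$-categories. We give a short proof of this theorem, by describing the internal functors from a category of elements into a discrete fibration. Full faithfulness, essential surjectivity, and the enrichment are all instances of this one bijection.

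From the same description of a fibration by its fibers, we recover their representation theorems and their characterizations of weighted $\cV$-limits.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presheaves of sets}
A presheaf $F\colon\cC^\op\to\Set$ can be recovered from its category of elements. The set $FA$ is the fiber over $A$ of the projection $\el\cC F\to\cC$, and a morphism of $\cC$ acts on the fibers by unique lifting. In this way presheaves become discrete fibrations, representations become terminal objects, and weighted limits become conical limits.

\subsection*{Enriched presheaves}
When $\cC$ and $F$ are enriched in a cartesian closed category $\cV$, the elements of $F$ form an object $\bigsqcup_A FA$ of $\cV$. The category of elements is then internal to $\cV$, and it lies over an internal category $\Int\cC$ whose object of objects is $\bigsqcup_A\un$. Versions of this construction appear in work of Verity \cite{Verity}, Andrade \cite{Andrade}, Grandis--Par\'e \cite{GP}, and Toma\v si\'c \cite{Tomasic}. For $\cV=\Cat$, its relation to representability was studied by clingman--Moser \cite{cM}.

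Our subject is the main theorem of Moser--Sarazola--Verdugo \cite[\S5]{MSV}, which we prove as Theorem~\ref{thm:equiv}. As in their paper, $\cV$ is any extensive cartesian closed category with pullbacks.

\begin{theoremA}[Moser--Sarazola--Verdugo]\label{thmA}
For every small $\cV$-category $\cC$, the functor
\[ \el\cC\colon\VCat(\cC^\op,\cV)\to\Dfib_{/\Int\cC} \]
from $\cV$-presheaves on $\cC$ to internal discrete fibrations over $\Int\cC$ is an equivalence, and it underlies an equivalence of $\cV$-categories.
\end{theoremA}

\subsection*{Earlier arguments}
The proof in \cite[\S\S4.2, 4.3, 5]{MSV} takes an arbitrary discrete fibration apart. Its objects, arrows, and composable pairs are written as coproducts, its four structure maps are computed in these coordinates, and a similar analysis is made for morphisms of fibrations. This leads to an inverse functor and two natural isomorphisms. The enrichment is added afterwards, by a criterion involving adjunctions and tensors.

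A more conceptual proof can be assembled from the literature. Cottrell--Fujii--Power \cite{CFP} show that the bicategory of $\cV$-matrices is biequivalent to that of spans between discrete objects of $\cV$; see also \cite{PLN}. Presheaves are modules over a monad in the first bicategory, internal presheaves are modules over a monad in the second, and internal presheaves are equivalent to discrete fibrations \cite[\S B2.5]{Elephant}. One can also run this argument with two ordinary monads, on $\cV^{\Ob\cC}$ and on $\cV_{/(\Int\cC)_0}$. In either form, one must construct a comparison compatible with units and multiplications, lift it to modules, pass from modules to fibrations, and then account for the enrichment.

\subsection*{A proof by one bijection}
We compute maps out of $\el\cC F$ instead. The fibers of a discrete fibration $P\colon\bA\to\Int\cC$ form a presheaf $P^{-1}$, and Proposition~\ref{prop:key} gives, for every $X\in\cV$, a bijection
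\[ \{\text{internal functors }\cst X\times\el\cC F\to\bA\text{ over }\Int\cC\}\ \cong\ \{\cV\text{-natural maps }X\times F\Rightarrow P^{-1}\}. \]
Its proof compares the two sides of a single equation, since unique lifting determines a functor on arrows and forces it to preserve identities and composites. Taking $\bA=\el\cC G$ gives full faithfulness together with the enrichment, and taking $F=P^{-1}$ gives essential surjectivity.

We therefore need no inverse functor, no monads, and no intermediate category of modules, and we never compute the composition of $\bA$. Extensivity is used only for the coproduct $\bigsqcup_{A\in\cC}\un$. We use no result of \cite{MSV} or \cite{CFP}. The ingredients are not new: the presheaf $P^{-1}$ is the one of \cite[\S5.1]{MSV}, the unique lifting argument is the classical one for sets, and adjunctions are a familiar way to handle Grothendieck constructions in homotopy theory \cite{HM,BdB}. Our contribution is the reduction of the whole theorem to the bijection above.

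\subsection*{Representability and weighted limits}
The four other theorems announced in the introduction of \cite{MSV} can also be read off from the presheaf of fibers. We collect them in the following statement, which combines Theorems~\ref{thm:rep}, \ref{thm:enrichedrep}, and~\ref{thm:limits}.

\begin{theoremA}[Moser--Sarazola--Verdugo]\label{thmB}
The representations of a presheaf $F$ on $\cC$ are the internal terminal objects of $\el\cC F$. They are detected by $\cV$-terminality in the $\cV$-categories $\Und\llbracket\cst X,\el\cC F\rrbracket$, for $X$ in a conservative family. If $\cC$ has tensors by that family and $F$ preserves them, then $\Und\el\cC F$ alone suffices. Limits weighted by $W\colon\cI\to\cV$ are both internal terminal weighted cones and conical internal limits of shape $\el\cI W$.
\end{theoremA}

\section{Background}\label{sec:background}

Throughout the paper, $\cV$ is an extensive cartesian closed category with pullbacks, with terminal object $\un$ and exponentials $[X,Y]$, and $\cC$ is a small $\cV$-category. We fix notation for enriched presheaves in Section~\ref{subsec:presheaves} and for internal categories in Section~\ref{subsec:internal}, and record what we need about coproducts in Section~\ref{subsec:extensive}.

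We write maps and equations in $\cV$ using generalized elements. Thus $x\in X$ means a map $T\to X$, all the elements in a formula have the same domain $T$, and a global element $\un\to X$ may be used at any $T$. An element of a coproduct need not lie in a summand, so we argue summand by summand only to define or compare maps \emph{out of} a coproduct.

\subsection{Enriched presheaves}\label{subsec:presheaves}

By transposition, a $\cV$-functor $F\colon\cC^\op\to\cV$, or \textbf{presheaf}, amounts to objects $FA\in\cV$ and maps $\cC(A,B)\times FB\to FA$, written $(f,y)\mapsto f^*y$, such that
\begin{equation}\label{eq:presheaf}
\id^*y=y\qquad\text{and}\qquad(g\circ f)^*y=f^*(g^*y).
\end{equation}

\begin{notation}
For presheaves $F,G$ and $X\in\cV$, let $\Nat_X(F,G)$ be the set of families of maps $\alpha_A\colon X\times FA\to GA$ such that, for all objects $A,B$ of $\cC$,
\begin{equation}\label{eq:natural}
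\alpha_A(x,f^*y)=f^*\alpha_B(x,y)\qquad\text{for }(x,f,y)\in X\times\cC(A,B)\times FB.
\end{equation}
\end{notation}

The morphisms of $\VCat(\cC^\op,\cV)$ are the elements of $\Nat_\un(F,G)$. The hom-object of the $\cV$-category $\cV^{\cC^\op}$ is the end of the objects $[FA,GA]$, which by definition represents $X\mapsto\Nat_X(F,G)$; see \cite[\S\S2.1--2.2]{Kelly}. Identities are projections, and the composite of $\alpha$ and $\beta$ is $(x,y)\mapsto\beta_A(x,\alpha_A(x,y))$.

\subsection{Internal categories}\label{subsec:internal}

For a category $\bA$ internal to $\cV$, with source and target $s,t\colon\bA_1\to\bA_0$, we call the elements of $\bA_0$ \emph{objects} and those of $\bA_1$ \emph{arrows}. For each domain $T$ they form an ordinary category. We write $\cst X$ for the internal category with $X$ at both levels and only identity arrows.

The category $\Cat(\cV)$ of internal categories is cartesian closed \cite[Lemma B2.3.15]{Elephant}. Its exponential $\llbracket\bA,\bB\rrbracket$ has the usual description: maps $X\to\llbracket\bA,\bB\rrbracket_0$ are internal functors $\cst X\times\bA\to\bB$, and maps $X\to\llbracket\bA,\bB\rrbracket_1$ are internal natural transformations between such functors.

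\begin{defn}
An \textbf{internal discrete fibration} is an internal functor $P\colon\bA\to\bB$ for which
\[
\begin{tikzcd}
\bA_1\ar[r,"t"]\ar[d,"P_1"']&\bA_0\ar[d,"P_0"]\\
\bB_1\ar[r,"t"']&\bB_0
\end{tikzcd}
\]
is a pullback. In other words, given $f\in\bB_1$ and $a\in\bA_0$ with $tf=Pa$, there is exactly one arrow over $f$ with target $a$. We call it the \textbf{lift} and denote it by $\ell(f,a)$.
\end{defn}

These fibrations span a full subcategory $\Dfib_{/\bB}$ of $\Cat(\cV)_{/\bB}$, which underlies a $\cV$-category $\underline\Dfib_{/\bB}$. The hom-object $\llbracket P,P'\rrbracket_0$ from $P\colon\bA\to\bB$ to $P'\colon\bA'\to\bB$ is the fiber of $\llbracket\bA,\bA'\rrbracket_0\to\llbracket\bA,\bB\rrbracket_0$ at $P$. So a map $X\to\llbracket P,P'\rrbracket_0$ is an internal functor $\cst X\times\bA\to\bA'$ over $\bB$. Again identities are projections, and the composite of $H$ and $K$ is $(x,a)\mapsto K(x,H(x,a))$.

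\subsection{Coproducts}\label{subsec:extensive}

To say that $\cV$ is \textbf{extensive} is to say that it has small coproducts and that each functor $\bigsqcup\colon\prod_i\cV_{/X_i}\to\cV_{/\bigsqcup_iX_i}$ is an equivalence. We need only the case $X_i=\un$. For a set $S$, put $\underline S=\bigsqcup_S\un$. The equivalence
\[ \sqc\colon\cV^S\to\cV_{/\underline S} \]
is left adjoint to the functor sending $Y\to\underline S$ to its fibers $Y_i$ over the injections $\un\to\underline S$. Each $Y_i$ is a subobject of $Y$, since maps out of $\un$ are monic. As the unit and counit are invertible, we have:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} the fiber of $\bigsqcup_jX_j\to\underline S$ over $i$ is the summand $X_i$;
\item\label{E2} every object over $\underline S$ is the coproduct of its fibers.
\end{enumerate}
Like any equivalence, $\bigsqcup$ reflects isomorphisms and preserves binary products. Moreover, products in $\cV$ distribute over coproducts, by cartesian closure. Hence, for families $(M_{ij})_{i,j\in S}$ and $(Y_j)_{j\in S}$ whose coproducts are placed over $\underline S$ by the index $j$, we get canonical isomorphisms
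\begin{equation}\label{eq:pullback}
\big(\sqc_{i,j}M_{ij}\big)\times_{\underline S}\big(\sqc_jY_j\big)\ \cong\ \sqc_j\big((\sqc_iM_{ij})\times Y_j\big)\ \cong\ \sqc_{i,j}(M_{ij}\times Y_j).
\end{equation}

\begin{rem}
The ends in Section~\ref{subsec:presheaves} exist because $\cV$ has small products. Indeed, a family of maps $T\to X_i$ is the same as a map $T\times\underline S\cong\bigsqcup_ST\to\bigsqcup_iX_i$ over $\underline S$. So $\prod_iX_i$ is the fiber of $[\underline S,\bigsqcup_iX_i]\to[\underline S,\underline S]$ at the identity.
\end{rem}

\section{Enriched presheaves as internal discrete fibrations}\label{sec:equiv}

This section proves Theorem~\ref{thmA}. We describe the constructions in both directions in Section~\ref{subsec:constructions}, relate them in Section~\ref{subsec:key}, and conclude in Section~\ref{subsec:proof}.

\subsection{Elements and fibers}\label{subsec:constructions}

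We start with the definition from \cite[\S3.1]{MSV}.

\begin{constr}\label{constr:elements}
The \textbf{internal category of elements} of a presheaf $F$ has
\[ (\el\cC F)_0=\sqc_AFA\qquad\text{and}\qquad(\el\cC F)_1=\sqc_{A,B}\,\cC(A,B)\times FB, \]
with structure maps given on summands by
\[ s(f,y)=f^*y,\qquad t(f,y)=y,\qquad\id_y=(\id,y),\qquad(g,y)\circ(f,g^*y)=(g\circ f,y). \]
A morphism $\alpha\colon F\Rightarrow G$ induces the internal functor $\el\cC\alpha$ that applies $\alpha$ to the variable $y$. The presheaf constant at $\un$ gives the \textbf{internalization} $\Int\cC$, and forgetting $y$ gives $\pi_F\colon\el\cC F\to\Int\cC$.

Let us check that this is well defined. By \eqref{eq:pullback}, the square formed by $t$ and $\pi_F$ is a pullback. Extending a string of composable arrows at its source thus amounts to choosing an element of $(\Int\cC)_1$ with the appropriate target. By induction and \eqref{eq:pullback}, the object of strings of length $n$ is therefore
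\[ \sqc_{A_0,\dots,A_n}\,\cC(A_0,A_1)\times\dots\times\cC(A_{n-1},A_n)\times FA_n. \]
So the formula above defines composition on all composable pairs, and the axioms can be checked on summands. There, the axioms for targets hold by definition, those for sources are \eqref{eq:presheaf}, and unitality and associativity are those of $\cC$. The pullback square says that $\pi_F$ is an internal discrete fibration.
\end{constr}

\begin{constr}\label{constr:fibers}
Let $P\colon\bA\to\Int\cC$ be an internal discrete fibration. Its \textbf{presheaf of fibers} $P^{-1}$ sends $A$ to the fiber $P^{-1}A\subseteq\bA_0$ of $P_0$, with action
\[ \cC(A,B)\times P^{-1}B\to P^{-1}A,\qquad f^*a\coloneqq s\,\ell(f,a). \]
The arrows $\id_a$ and $\ell(g,a)\circ\ell(f,g^*a)$ are the lifts of $\id$ and $g\circ f$ with target $a$. Taking their sources gives \eqref{eq:presheaf}.

For $P=\pi_G$, the fiber over $A$ is $GA$ by \ref{E1}, and $\ell(f,y)=(f,y)$. Hence $\pi_G^{-1}=G$.
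\end{constr}

\subsection{Maps out of a category of elements}\label{subsec:key}

The theorem rests on the following universal property.

\begin{prop}\label{prop:key}
Let $F$ be a presheaf on $\cC$, and $P\colon\bA\to\Int\cC$ be an internal discrete fibration. Restricting $H_0$ to the objects $X\times FA$ gives a bijection, natural in $X\in\cV$,
\[ \{\text{internal functors }H\colon\cst X\times\el\cC F\to\bA\text{ over }\Int\cC\}\ \cong\ \Nat_X(F,P^{-1}). \]
\end{prop}

\begin{proof}
Put $\bE=\cst X\times\el\cC F$, with projection $p\colon\bE\to\Int\cC$. By distributivity,
\[ \bE_0=\sqc_A\,X\times FA\qquad\text{and}\qquad\bE_1=\sqc_{A,B}\,X\times\cC(A,B)\times FB. \]
A map $H_0\colon\bE_0\to\bA_0$ over $(\Int\cC)_0$ is thus an arbitrary family of maps $\alpha_A\colon X\times FA\to P^{-1}A$. Given $H_0$, exactly one map $H_1\colon\bE_1\to\bA_1$ over $(\Int\cC)_1$ is compatible with targets, namely $H_1u=\ell(pu,H_0tu)$. On the summand of $\bE_1$ indexed by $(A,B)$, we have
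\[ H_0s(x,f,y)=\alpha_A(x,f^*y)\qquad\text{and}\qquad sH_1(x,f,y)=f^*\alpha_B(x,y). \]
Hence $H$ is compatible with sources if and only if $\alpha$ satisfies \eqref{eq:natural}.

In that case $H$ is an internal functor, by uniqueness of lifts: the arrows $H_1\id_e$ and $\id_{H_0e}$ both lift $\id_{pe}$ with target $H_0e$, and the arrows $H_1(v\circ u)$ and $H_1v\circ H_1u$ both lift $pv\circ pu$ with target $H_0tv$. Finally, restriction commutes with precomposition by maps $X'\to X$.
\end{proof}

\subsection{The equivalence}\label{subsec:proof}

It remains to apply the proposition twice.

\begin{theorem}\label{thm:equiv}
The functor $\el\cC\colon\VCat(\cC^\op,\cV)\to\Dfib_{/\Int\cC}$ is an equivalence, and it underlies an equivalence of $\cV$-categories $\cV^{\cC^\op}\to\underline\Dfib_{/\Int\cC}$.
\end{theorem}

\begin{proof}
First take $P=\pi_G$ in Proposition~\ref{prop:key}. Since $\pi_G^{-1}=G$, the Yoneda lemma gives isomorphisms
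\[ \cV^{\cC^\op}(F,G)\cong\llbracket\pi_F,\pi_G\rrbracket_0. \]
They respect identities and composition, because projections restrict to projections and $K(x,H(x,y))$ restricts to $\beta_A(x,\alpha_A(x,y))$. For $X=\un$ they send $\alpha$ to $\el\cC\alpha$. So $\el\cC$ underlies a $\cV$-functor that is invertible on hom-objects.

Next, given any internal discrete fibration $P\colon\bA\to\Int\cC$, take $X=\un$ and $F=P^{-1}$. The identity of $P^{-1}$ corresponds to an internal functor $\varepsilon\colon\el\cC P^{-1}\to\bA$ over $\Int\cC$. The map $\varepsilon_0\colon\bigsqcup_AP^{-1}A\to\bA_0$ is invertible by \ref{E2}. As both sides are discrete fibrations, $\varepsilon_1$ is the pullback of $\varepsilon_0$ along the target map of $\Int\cC$, so it is invertible too. Hence $\el\cC$ is essentially surjective.

A $\cV$-functor that is invertible on hom-objects and essentially surjective is an equivalence of $\cV$-categories \cite[\S1.11]{Kelly}, and its underlying functor is then an equivalence.
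\end{proof}

\begin{ex}
The theorem specializes as follows.
\begin{enumerate}
\item For $\cV=\Set$, it is the classical equivalence between presheaves and discrete fibrations.
\item For $\cV=\Cat$, it is a $2$-equivalence between $2$-functors $\cC^\op\to\Cat$ and discrete fibrations of double categories over $\Int\cC$.
\item[($n$)] For $\cV=(n-1)\Cat$, it is an $n$-equivalence between $n$-functors $\cC^\op\to(n-1)\Cat$ and discrete fibrations over $\Int\cC$ internal to strict $(n-1)$-categories.
\end{enumerate}
\end{ex}

\section{Representable presheaves}\label{sec:rep}

We now turn to the representation theorems of \cite[\S\S6--7]{MSV}. In Section~\ref{subsec:terminal} we express internal terminality as the invertibility of one map of $\cV$, and compute that map. In Section~\ref{subsec:enrichedrep} we test it against a conservative family.

\subsection{Representations as internal terminal objects}\label{subsec:terminal}

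We first recall comma categories.

\begin{defn}
For an internal functor $H\colon\bA\to\bB$ and a global element $b\colon\un\to\bB_0$, the \textbf{comma category} $H\downarrow b$ is the pullback of the internal category of arrows of $\bB$ along $(H,b)\colon\bA\to\bB\times\bB$. Its objects are pairs $(a,u\colon Ha\to b)$, and its arrows $(a',u')\to(a,u)$ are the arrows $f\colon a'\to a$ with $u'=u\circ Hf$.
\end{defn}

The projection $H\downarrow b\to\bA$ is a discrete fibration, as an arrow is freely determined by $f$ and its target $(a,u)$. The source of this lift is
\begin{equation}\label{eq:comma}
(a',\,u\circ Hf).
\end{equation}

\begin{defn}
A global element $z\colon\un\to\bA_0$ is \textbf{internal terminal} if the projection from the slice $\bA_{/z}\coloneqq\id_\bA\downarrow z$ to $\bA$ is invertible.
\end{defn}

Level $1$ of this projection is a pullback of level $0$. So $z$ is internal terminal if and only if the map
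\[ \sigma_z\colon\{u\in\bA_1\mid tu=z\}\to\bA_0,\qquad u\mapsto su, \]
is invertible. On the enriched side, a presheaf $F$ is \textbf{represented} by $C\in\cC$ and $z\colon\un\to FC$ if the morphism $\rho\colon\cC(-,C)\Rightarrow F$ given by $\rho_A(f)=f^*z$ is invertible.

\begin{theorem}\label{thm:rep}
Let $\bA\to\Int\cC$ be an internal discrete fibration with presheaf of fibers $F$, for instance $\pi_F\colon\el\cC F\to\Int\cC$. For $C\in\cC$ and $z\colon\un\to FC$, the following are equivalent:
\begin{rome}
\item $(C,z)$ represents $F$,
\item $z$ is internal terminal in $\bA$.
\end{rome}
\end{theorem}

\begin{proof}
The map $f\mapsto\ell(f,z)$ identifies the arrows of $\Int\cC$ with target $C$ with the arrows of $\bA$ with target $z$. By \ref{E1} the former make up $\bigsqcup_A\cC(A,C)$, and by \ref{E2} we have $\bA_0=\bigsqcup_AFA$. Since $s\,\ell(f,z)=f^*z$, we obtain
\begin{equation}\label{eq:sigma}
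\sigma_z=\sqc_A\rho_A\colon\sqc_A\cC(A,C)\to\sqc_AFA.
\end{equation}
As $\bigsqcup$ preserves and reflects isomorphisms, $\sigma_z$ is invertible exactly when every $\rho_A$ is.
\end{proof}

\subsection{Representations as enriched terminal objects}\label{subsec:enrichedrep}

The \textbf{underlying $\cV$-category} $\Und\bA$ has the global elements of $\bA_0$ as objects and the fibers of $(s,t)\colon\bA_1\to\bA_0\times\bA_0$ as hom-objects. An object $z$ is \textbf{$\cV$-terminal} if $\Und\bA(a,z)\cong\un$ for all $a$. This hom-object is the fiber of $\sigma_z$ at $a$, so
\begin{equation}\label{eq:implications}
\sigma_z\text{ is invertible}\ \Longrightarrow\ z\text{ is $\cV$-terminal in }\Und\bA\ \Longrightarrow\ \cV(\un,\sigma_z)\text{ is bijective}.
\end{equation}

A family $\cG$ of objects of $\cV$ is \textbf{conservative} if the functors $\cV(X,-)$, for $X\in\cG$, jointly reflect isomorphisms. Given $A\in\cC$ and $X\in\cV$, an object $A\otimes X$ of $\cC$ with a map $\gamma\colon X\to\cC(A,A\otimes X)$ induces maps
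\begin{equation}\label{eq:tensor}
F(A\otimes X)\to[X,FA],\qquad y\mapsto(x\mapsto\gamma(x)^*y),
\end{equation}
natural in the presheaf $F$. It is a \textbf{tensor} if \eqref{eq:tensor} is invertible for all representable $F$, and a given $F$ \textbf{preserves} this tensor if \eqref{eq:tensor} is invertible for $F$.

\begin{theorem}\label{thm:enrichedrep}
Let $\cG$ be a conservative family and $F$ be a presheaf on $\cC$. For $C\in\cC$ and $z\colon\un\to FC$, the following are equivalent:
\begin{rome}
\item $(C,z)$ represents $F$,
\item for all $X\in\cG$, the constant functor at $z$ is $\cV$-terminal in $\Und\llbracket\cst X,\el\cC F\rrbracket$.
\end{rome}
If $\cC$ has tensors by the objects of $\cG$ and $F$ preserves them, these conditions are also equivalent to:
\begin{rome}[start=3]
\item $z$ is $\cV$-terminal in $\Und\el\cC F$.
\end{rome}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rep}, condition (i) says that $\sigma_z$ is invertible. The internal category $\llbracket\cst X,\el\cC F\rrbracket$ is obtained by applying $[X,-]$ levelwise. As $[X,-]$ preserves limits, the map $\sigma$ associated with the constant functor at $z$ is $[X,\sigma_z]$. So (i) implies (ii) and (iii), by \eqref{eq:implications}. Conversely, if (ii) holds, then \eqref{eq:implications} shows that $\cV(\un,[X,\sigma_z])\cong\cV(X,\sigma_z)$ is bijective for all $X\in\cG$, which gives (i).

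Now assume (iii) and the hypothesis on tensors. Then $\cV(\un,\sigma_z)$ is bijective. By \eqref{eq:sigma} and \ref{E1}, each $\rho_B$ is a pullback of $\sigma_z$, so each $\cV(\un,\rho_B)$ is bijective. For $A\in\cC$ and $X\in\cG$, the naturality of \eqref{eq:tensor} identifies $\rho_{A\otimes X}$ with $[X,\rho_A]$. Hence $\cV(X,\rho_A)$ is bijective for all $X\in\cG$, and $\rho_A$ is invertible.
\end{proof}

\section{Weighted limits}\label{sec:limits}

In this section we fix $\cV$-functors $G\colon\cI\to\cC$ and $W\colon\cI\to\cV$, with $\cI$ small. We recall the two internal categories of cones of \cite[\S8]{MSV} in Section~\ref{subsec:cones}, and compute their presheaves of fibers in Section~\ref{subsec:limits}.

\subsection{Cones}\label{subsec:cones}

Write $(w,u)\mapsto u_*w$ for the action $Wi\times\cI(i,j)\to Wj$. The presheaf of weighted cones is $KA\coloneqq\cV^\cI(W,\cC(A,G-))$. A map $X\to KA$ is a family $\lambda_i\colon X\times Wi\to\cC(A,Gi)$ such that
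\begin{equation}\label{eq:cone}
\lambda_j(x,u_*w)=Gu\circ\lambda_i(x,w)\qquad\text{for }(x,w,u)\in X\times Wi\times\cI(i,j),
\end{equation}
and $\cC$ acts by precomposition. A \textbf{$W$-weighted limit} of $G$ is a representation $(L,\lambda)$ of $K$.

\begin{notation}
Choose a small full sub-$\cV$-category $\cD$ of $(\cV^\cI)^\op$ containing $W$ and all $\cC(A,G-)$, and let $R\colon\cC\to\cD$ send $A$ to $\cC(A,G-)$. The internal category of weighted cones is
\[ W\downarrow\Int\cC(-,G)\coloneqq\Int R\downarrow W, \]
where $\Int R$ is given by $R$ on summands. We pass to $\cD$ only so that the coproducts in $\Int\cD$ are small. By the computation below and Theorem~\ref{thm:equiv}, the choice of $\cD$ does not matter up to isomorphism.
\end{notation}

\begin{defn}
An \textbf{internal limit} of an internal functor $D\colon\bE\to\bA$ is an internal terminal object of $\Delta\downarrow D$, where $\Delta\colon\bA\to\llbracket\bE,\bA\rrbracket$ is the diagonal.
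\end{defn}

The shape we need comes from the covariant form $\pi_W\colon\el\cI W\to\Int\cI$ of Construction~\ref{constr:elements}. Its two levels are $\bigsqcup_iWi$ and $\bigsqcup_{i,j}Wi\times\cI(i,j)$, and $(w,u)$ is an arrow from $w$ to $u_*w$.

\subsection{Weighted limits as internal limits}\label{subsec:limits}

Both characterizations are cases of Theorem~\ref{thm:rep}.

\begin{theorem}\label{thm:limits}
For $L\in\cC$ and $\lambda\colon W\Rightarrow\cC(L,G-)$, the following are equivalent:
\begin{rome}
\item $(L,\lambda)$ is a $W$-weighted limit of $G$,
\item $(L,\lambda)$ is internal terminal in $W\downarrow\Int\cC(-,G)$,
\item $(L,\lambda)$ is an internal limit of $D\coloneqq\Int G\circ\pi_W\colon\el\cI W\to\Int\cC$.
\end{rome}
\end{theorem}

\begin{proof}
The comma categories $\Int R\downarrow W$ and $\Delta\downarrow D$ are discrete fibrations over $\Int\cC$. By Theorem~\ref{thm:rep}, it is enough to identify the presheaf of fibers of each with $K$. Applying \ref{E1} first to $t$ and then to $s$ shows that the object of arrows from $A$ to $B$ in $\Int\cC$ is $\cC(A,B)$, and likewise for $\cD$.

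The fiber of $\Int R\downarrow W$ over $A$ is therefore $\cD(RA,W)=KA$. By \eqref{eq:comma}, an element $f\in\cC(A',A)$ acts by precomposition with $Rf$ in $\cD$, which is its action on $K$.

A map from $X$ to the fiber of $\Delta\downarrow D$ over $A$ is an internal natural transformation, between functors $\cst X\times\el\cI W\to\Int\cC$, from the constant functor at $A$ to $(x,w)\mapsto Dw$. Its components form a map $\bigsqcup_iX\times Wi\to(\Int\cC)_1$ with source $A$ and target $Gi$ on the $i$th summand, that is, a family of maps $X\times Wi\to\cC(A,Gi)$. Its naturality equation, restricted to the summand $X\times Wi\times\cI(i,j)$, is \eqref{eq:cone}. This description is natural in $X$, so the fiber is $KA$. By \eqref{eq:comma}, $f$ acts by precomposition with $\Delta f$, all of whose components are $f$. This is again its action on $K$.
\end{proof}

\end{document}
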